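\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathtools,mathrsfs,paralist}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diss}{Diss}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
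\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Dev}{\R^{3\times3}_{\rm dev}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\el}{\mathrm{el}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\rem}{\mathrm{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1}}
\allowdisplaybreaks

\title{Plastic buckling of thin rods and plates\\ from three-dimensional finite plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract.}
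We determine the load at which a thin, compressed elastoplastic rod or plate buckles. The starting point is three-dimensional finite plasticity with von Mises dissipation and kinematic hardening, without gradient terms and without global minimization. We let first the thickness and then a generic imperfection tend to zero. The structure stays flat up to the tangent modulus load of Engesser, Shanley and Hill, and then deflects in proportion to the excess load, although the flat state is still strictly locally stable. We also prove a sharp imperfection law: an imperfection of size $\delta$ causes a deflection $\delta^{1/(2+\beta)+o(1)}$ at the critical load. The number $\beta$ is explicit. It vanishes for rods, and for a uniformly compressed plate it grows like the inverse hardening modulus. This gives a rigorous, quantitative form to the imperfection mechanism proposed for the plastic buckling paradox.

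\medskip
\noindent{\footnotesize\textbf{Keywords:} finite plasticity $\cdot$ rate-independent system $\cdot$ dimension reduction $\cdot$ plastic buckling $\cdot$ tangent modulus $\cdot$ imperfection sensitivity.\\
\textbf{MSC-2020:} 74C15 (primary) $\cdot$ 74G60 $\cdot$ 74K10 $\cdot$ 74K20 $\cdot$ 49J45.}

\tableofcontents

\section{Introduction}

The rigidity estimate of Friesecke, James and M\"uller \cite{FJM02} has made it possible to obtain the classical theories of elastic rods and plates from three-dimensional elasticity, see e.g.\ \cite{MM04,FJM06,Neu12}. The classical elastic buckling loads have been justified as well \cite{GT07,LM09,GH15}. Much less is known for metals loaded beyond yield. Mielke and Stefanelli \cite{MS13} obtained small-strain plasticity from finite plasticity, Davoli \cite{Dav14} derived elastoplastic plates of von K\'arm\'an type, and Neukamm and Richter \cite{NR24} derived an elastoplastic bending-torsion rod (see \cite{NR26} for a viscoelastic counterpart). These three results concern energetic solutions, which are globally stable at all times. Buckling is named in \cite[Rem.~1.4]{NR24} as the prototype of non-uniqueness, but none of the three determines the load at which it occurs.

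This is one of the oldest questions about elastoplastic structures. Engesser \cite{Eng89} proposed to replace Young's modulus in Euler's formula by the tangent modulus. Since a bending column unloads elastically on one side, the straight state in fact stays stable up to a larger, reduced modulus load \cite{Kar10}. Yet experiments favored the smaller load. Shanley \cite{Sha47} explained this \emph{column paradox} by observing, in a model with two deformable fibers, that bending can start at the tangent modulus load if the load keeps increasing. Hill \cite{Hil58} turned this into a general uniqueness criterion for the rate problem. For plates, however, Hill's criterion with the von Mises flow rule gives loads far above the measured ones, while the physically less sound deformation theory fits well. This is the \emph{plastic buckling paradox}, see the review \cite{Sha20}. Onat and Drucker \cite{OD53} attributed it to very small imperfections. Their idea was developed by formal asymptotics and numerics in \cite{Hut74,HB76,NT76}, and power laws with material-dependent exponents already occur in that literature. The rate problem and the bifurcating branches are analyzed in \cite{NT89,CL96}, and Petryk \cite{Pet91} proposed an energy criterion that selects among the branches.

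We prove that three-dimensional evolutions do leave the flat path at the tangent modulus load, and we determine their sensitivity to imperfections. No selection criterion, kinematic ansatz or smoothness of the evolution is assumed. To our knowledge, no plastic buckling load has been derived from finite plasticity before. The difficulty is that the flat state does not lose its stability at this load, so the methods used for elastic buckling do not detect it.

\medskip
We now describe the setting. The body occupies $\omega\times hS$, where $\omega\subset\R^k$, $S\subset\R^m$, $k+m=3$ and $0<h\ll1$. It is a rod if $k=1$ and a plate if $k=2$. We rescale to $\Omega:=\omega\times S$, write $x=(x',\bar x)$, and set $\nabla_h:=(\nabla'\,|\,h^{-1}\bar\nabla)$ and $\iota^h(x):=(x',h\bar x)$. Buckling stresses are of order $h^2$. Yielding and buckling therefore compete when the yield stress is $h^2\rho$ with $\rho>0$ fixed.

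Let $\bbC$ be the elasticity tensor and $H>0$ the hardening modulus. We fix a symmetric, positive semidefinite $k\times k$ matrix $\Sigma\neq0$ and use the load $t\in[0,T]$ as time. The homogeneous small-strain response to the compressive stress $\sigma_0(t):=-t\Sigma$ consists of the plastic strain $z_0(t):=a(t)n$ and the total strain $E_0(t):=\bbC^{-1}\sigma_0(t)+z_0(t)$, where
\begin{equation}\label{eq:flat}
 n:=-\frac{\dev\Sigma}{\abs{\dev\Sigma}},\qquad t_y:=\frac{\rho}{\abs{\dev\Sigma}},\qquad \Lambda:=\frac1{Ht_y},\qquad a(t):=\rho\Lambda\,(t-t_y)_+ .
\end{equation}
We call this the \emph{flat path}. The lateral boundary is clamped to the corresponding motion $F_0^h(t):=I+h^2E_0(t)$. We write the deformation as $F_0^h(t)y$ and the plastic part of its gradient as $I+h^2z$, with $(y,z)$ in
\[
 \cQ^h:=\{y\in H^1(\Omega,\R^3) : y=\iota^h\text{ on }\partial\omega\times S\}\times L^2(\Omega,\R^{3\times3}).
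\]
The \emph{deflection}, in units of the thickness, is $v[y]:=h^{-1}\int_S\bar y\dd\bar x$. The imperfection is a transverse force $\delta h^3f$, where $\delta$ is small and
\[
 f\in\cF:=\{f\in C^1([0,T],L^2(\omega,\R^m)) : f(0)=0\}.
\]
The stored energy, the total energy and the dissipation distance are
\begin{subequations}
\begin{align}
 \cW^h(t,y,z)&:=h^{-4}\int_\Omega W_\el\big(F_0^h(t)\nabla_hy\,(I+h^2z)^{-1}\big)+W_\pl(I+h^2z)\dd x,\\
 \cE^h(t,y,z)&:=\cW^h(t,y,z)-\delta\int_\omega f(t)\cdot v[y]\dd x',\\
 \cD^h(z,\hat z)&:=h^{-2}\int_\Omega\mathscr D(I+h^2z,I+h^2\hat z)\dd x .
\end{align}
\end{subequations}
The densities are specified in Section~\ref{sec:model}. We denote by $\Diss^h(z;[0,t])$ the variation of a trajectory with respect to $\cD^h$, and put $\abs{(y,z)}_h:=h^{-1}\norm{\nabla_hy}_{L^2}+\norm z_{L^2}$. The following notion is a local version of the approximate solutions of \cite{NR24}; for local solutions in general see \cite{MR15}.

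\begin{definition}[Approximate local solutions]\label{def:sol}
Fix $\delta$ and $f$, and let $h$ run through a null sequence. Trajectories $q^h=(y^h,z^h):[0,T]\to\cQ^h$ with $q^h(0)=(\iota^h,0)$ are \emph{approximate local solutions} if there are $\kappa_h\ge0$ and $L_h\ge1$ with $\kappa_hL_h\to0$, and functions $\varrho_h\to0$ in $L^1(0,T)$, such that the following holds.
\begin{enumerate}[(a)]
\item (Local stability). For a.e.\ $t$ there are times $t^h\to t$ such that, for all $\hat q=(\hat y,\hat z)\in\cQ^h$,
\begin{equation}\label{eq:stab}
 \cE^h(t^h,q^h(t))\le\cE^h(t^h,\hat q)+\cD^h(z^h(t),\hat z)+\varrho_h(t)\abs{\hat q-q^h(t)}_h+L_h\abs{\hat q-q^h(t)}_h^2+\kappa_h .
\end{equation}
\item (Energy inequality). The map $t\mapsto\partial_t\cE^h(t,q^h(t))$ is integrable, and for all $t$,
\begin{equation}\label{eq:energy3d}
 \cE^h(t,q^h(t))+\Diss^h(z^h;[0,t])\le\int_0^t\partial_t\cE^h(\tau,q^h(\tau))\dd\tau+\kappa_h .
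\end{equation}
\item (Small jumps). The map $v^h:=v[y^h]:[0,T]\to L^2(\omega,\R^m)$ is right-continuous with left limits, and $\sup_t\norm{v^h(t)-v^h(t-)}_{L^2}\to0$.
\end{enumerate}
\end{definition}

Condition (c) prevents the structure from jumping across an energy barrier. It allows arbitrarily fast snapping. Such solutions are produced by incremental minimization with a vanishing viscous drag.

\begin{theorem}[Existence]\label{thm:exist}
Consider Assumptions~\ref{ass:el} and~\ref{ass:pl}. Let $\tau_h,\nu_h>0$ satisfy $T/\tau_h\in\mathbb N$, $\nu_h\to0$ and $\tau_h/\nu_h\to0$. Starting from $(y_0,z_0)=(\iota^h,0)$, let $(y_i,z_i)$ minimize
\[
 \cE^h(i\tau_h,y,z)+\cD^h(z_{i-1},z)+\frac{\nu_h}{2\tau_h}\norm{v[y]-v[y_{i-1}]}_{L^2}^2
\]
over $\cQ^h$ up to an error $\tau_h^2$. For small $h$ such states exist, and their right-continuous piecewise constant interpolants are approximate local solutions. (For the proof see Section~\ref{sec:apriori}.)
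\end{theorem}

The \emph{tangent moduli} $\bbD$ act on symmetric $k\times k$ matrices and are defined by
\[
 M:\bbD^{-1}M=M:\bbC^{-1}M+H^{-1}(M:n)^2 .
\]
The \emph{tangent modulus load} is
\begin{equation}\label{eq:tc}
 t_c:=\min\Big\{\int_\Omega\bbD(\bar x\cdot\nabla^2v):(\bar x\cdot\nabla^2v)\ :\ v\in H^2_0(\omega,\R^m),\ \cB(v)=1\Big\},
\end{equation}
where $\cB(v):=\int_\omega\Sigma:\nabla v^\top\nabla v$. For a rod this is Engesser's load, and for a plate it is the classical load of the flow theory, see Section~\ref{sec:discussion}. We consider the plastic range $t_y<t_c$. Our main result is the following.

\begin{theorem}[The plastic buckling load]\label{thm:main}
Consider Assumptions~\ref{ass:el} and~\ref{ass:pl}, and let $t_y<t_c<T$. There are $\bar s,c,C>0$ and a closed, proper linear subspace $\cF_0\subset\cF$ with the following properties. Let $f\in\cF$, and for each $\delta\in(0,1]$ let $v^h_\delta$ be the deflections of any sequence of approximate local solutions.
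\begin{enumerate}[(a)]
\item (Stability below $t_c$): For $t<t_c$,
\[
 \limsup_{\delta\to0}\,\limsup_{h\to0}\,\delta^{-1}\sup_{[0,t]}\norm{v_\delta^h}_{L^2}<\infty .
\]
\item (No snapping): For $t_c\le t\le t_c+\bar s$,
\[
 \limsup_{\delta\to0}\,\limsup_{h\to0}\,\sup_{[0,t]}\norm{v_\delta^h}_{L^2}\le C\,(t-t_c).
\]
\item (Buckling at $t_c$): If $f\notin\cF_0$, then for $t_c\le t\le t_c+\bar s$,
\[
 \liminf_{\delta\to0}\,\liminf_{h\to0}\,\norm{v_\delta^h(t)}_{L^2}\ge c\,(t-t_c).
\]
\end{enumerate}
For rods, $f\in\cF_0$ if and only if $f(t_c)$ is $L^2$-orthogonal to all minimizers in \eqref{eq:tc}. (For the proof see Sections~\ref{sec:stability} and~\ref{sec:buckling}.)
\end{theorem}

Thus the flow theory load of a plate is not an artifact of plate theory or of a bifurcation analysis. The next theorem shows how slowly it is approached. For a symmetric matrix $G$ let $G_\perp:=\dev G-(G:n)n$ be its deviatoric part tangent to the yield surface. Define
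\begin{equation}\label{eq:beta}
 \beta:=\max\Big\{\frac1{Ht_y}\int_\Omega\abs[\big]{\big(\bbD(\bar x\cdot\nabla^2v)\big)_\perp}^2\ :\ v\text{ is a minimizer in \eqref{eq:tc}}\Big\}.
\end{equation}

\begin{theorem}[The imperfection law]\label{thm:law}
We have $\beta=0$ for rods and $\beta>0$ for plates. In the situation of Theorem~\ref{thm:main}, let $f\notin\cF_0$ and suppose that all minimizers give the same value in \eqref{eq:beta}. Then for every $\gamma>0$ and all sufficiently small $\delta$,
\[
 \delta^{\frac1{2+\beta}+\gamma}\le\liminf_{h\to0}\norm{v_\delta^h(t_c)}_{L^2}\le\limsup_{h\to0}\norm{v_\delta^h(t_c)}_{L^2}\le\delta^{\frac1{2+\beta}-\gamma}.
\]
(For the proof see Section~\ref{sec:law}.)
\end{theorem}

The hypothesis on \eqref{eq:beta} holds for all rods, and whenever the buckling mode is simple. It also holds for every isotropic plate under uniform compression. In that case $\beta=\lambda\mu^2/(6Ht_y)$, where $\mu$ is the shear modulus and $\lambda$ the first clamped buckling eigenvalue of $\omega$. Hence the exponent is $\frac12$ for rods, but for plates it tends to zero with the hardening.

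The proofs rest on a monotone quantity $Y(t)$. It collects the dissipation in excess of the work of the flat driving force, the accumulated depth of elastic unloading, and the work of the load increments on the deflection. Beyond $t_c$ it satisfies
\[
 \dot Y\ge c\sqrt{(t-t_c)Y}.
\]
The right-hand side is not Lipschitz in $Y$, so an arbitrarily small positive value forces $Y\gtrsim(t-t_c)^3$. This is the mechanism that selects $t_c$. Below $t_c$, the linearization of the rate-independent system along the flat path turns out to be a \emph{viscous} flow. Its singularity at $t_c$ supplies the positive starting value and the exponent $\beta$.

Several tools are borrowed. We pass to the limit in the equilibrium equation by variations in the deformed configuration, following \cite{Bal02,MS12,DM12}. The treatment of the boundary data and of the power follows \cite{FM06}, and the passage from quadratic growth to Lipschitz continuity in time follows \cite{MT04}.

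\paragraph{Structure of the paper.}
Section~\ref{sec:model} contains the assumptions. In Section~\ref{sec:limit} we introduce the limiting model, its buckling modes and its linear response. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} evaluates the results for columns and uniformly compressed plates and states their limitations. Two elementary lemmas are deferred to the appendix.

\subsection{Notation}

\paragraph{Matrices.} We split vectors as $y=(y',\bar y)\in\R^k\times\R^m$. For $G\in\R^{3\times3}$, $G'$ is the upper left $k\times k$ block, and $k\times k$ matrices are extended by zeros to $3\times3$ matrices. The symmetric trace-free matrices form the space $\Dev$. For $v:\omega\to\R^m$ we have $\nabla v\in\R^{m\times k}$ and $\bar x\cdot\nabla^2v:=\sum_j\bar x_j\nabla^2v_j$.

\paragraph{Norms and constants.} We write $\ip\cdot\cdot$ and $\norm\cdot$ for the scalar product and norm of $L^2$, $\norm\cdot_1$ for the norm of $L^1$, and $\Var$ for the variation in time with respect to $\norm\cdot_1$. A quadratic form and its bilinear form share a symbol. The constants $c,C>0$ depend only on the domain, the material law, $\Sigma$ and $T$, unless we indicate otherwise.

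\section{Model setting}\label{sec:model}

\paragraph{Reference domain.}
For $k=1$, let $\omega=(0,l)$ and let $S\subset\R^2$ be a bounded, connected Lipschitz domain with $\abs S=1$ and $\int_S\bar x\dd\bar x=0$. For $k=2$, let $\omega\subset\R^2$ be a bounded smooth domain and $S=(-\frac12,\frac12)$.

\paragraph{Elastic material law.}

\begin{assumption}\label{ass:el}
The density $W_\el:\R^{3\times3}\to[0,\infty]$ is of class $C^1$ on $\{\det F>0\}$ and infinite elsewhere. Moreover:
\begin{enumerate}[(i)]
\item (Frame indifference): $W_\el(RF)=W_\el(F)$ for $R\in\SO(3)$.
\item (Non-degeneracy): $W_\el(I)=0$ and $W_\el\ge c\dist^2(\cdot,\SO(3))$.
\item (Quadratic expansion): $W_\el$ is of class $C^2$ near $I$, and $\bbC:=D^2W_\el(I)$.
\item (Stress control): $\abs{DW_\el(F)F^\top}+\abs{F^\top DW_\el(F)}\le C(W_\el(F)+1)$ for $\det F>0$.
\end{enumerate}
\end{assumption}

These are the usual conditions, cf.\ \cite{MS13}. The tensor $\bbC$ vanishes on skew matrices and is positive definite on symmetric ones, and $DW_\el(F)F^\top$ is symmetric. Using (i)--(iii) near $\SO(3)$ and (iv) elsewhere, we obtain the first of the estimates
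\begin{equation}\label{eq:control}
 \abs{DW_\el(F)F^\top}\le C\big(W_\el(F)+W_\el(F)^{1/2}\big),\qquad W_\el(UF)+W_\el(FU)\le C(W_\el(F)+1).
\end{equation}
The second holds for $\abs{U-I}\le\frac12$, by (iv) and Gronwall's lemma along the segment from $I$ to $U$.

\paragraph{Plastic material law.}

\begin{assumption}\label{ass:pl}
Let $K_\pl$ be a compact neighborhood of $I$ in $\SL(3)$.
\begin{enumerate}[(i)]
\item (Hardening): $W_\pl=\widetilde W_\pl$ on $K_\pl$ and $W_\pl=\infty$ elsewhere. Here $\widetilde W_\pl\in C^2(\R^{3\times3})$ satisfies $\widetilde W_\pl(I+G)\ge c\abs G^2$ and $\widetilde W_\pl(I+G)=\frac H2\abs G^2+o(\abs G^2)$.
\item (Von Mises dissipation): $\mathscr D(P_0,P_1)$ is the infimum of $\rho\int_0^1\abs{\dot PP^{-1}}$ over all piecewise $C^1$ paths $P$ in $\SL(3)$ from $P_0$ to $P_1$ with $\dot PP^{-1}\in\Dev$.
\end{enumerate}
\end{assumption}

Concatenating paths shows that $\mathscr D$ satisfies the triangle inequality.

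\paragraph{Imperfection.}
Only the product $\delta f$ enters the model. Except in the linear Lemma~\ref{lem:linear} and in Section~\ref{sec:discussion}, we therefore assume $\norm f_{C^1}\le1$. We also assume $\delta\le1$; a larger fixed $\delta$ only changes the constants in Section~\ref{sec:apriori}.

\section{Identification of the limiting model}\label{sec:limit}

\paragraph{Strains and energy.}
For $u\in H^1_0(\omega,\R^k)$, $v\in H^2_0(\omega,\R^m)$, $w\in H^1_0(\omega,\R^{m\times m}_{\rm skew})$ and $\varphi\in L^2(\omega,H^1(S,\R^3))$ let
\[
 e(u,v,w,\varphi):=\sym\big(\nabla'(u-\nabla v^\top\bar x,\ w\bar x)\ \big|\ \bar\nabla\varphi\big).
\]
The twist $w$ is absent for plates. Let $\bbS$ be the space of these strains. We have $e'=\sym\nabla u-\bar x\cdot\nabla^2v$, so the mean of $e'$ over $S$ controls $\norm u_{H^1}$, and its first moments control $\norm v_{H^2}$. We call $v$ the deflection of $e$.

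The space $\bbS$ is closed in $L^2$. For $k=2$ the remaining entries of $e$ are arbitrary. For $k=1$ closedness follows from Korn's inequality on $S$ and the fact that a nonzero field $w\bar x$ has positive distance from the gradients. The limiting energy is of von K\'arm\'an type:
\[
 \cE^0(t,e,z):=\tfrac12\ip{\bbC G}G+\tfrac H2\norm z^2-\delta\ip{f(t)}v,\qquad G=E_0(t)+e+\tfrac12\nabla v^\top\nabla v-z .
\]

We measure states relative to the flat path. Let $\cX:=\bbS\times L^2(\Omega,\Dev)$. For $q=(e,\zeta)\in\cX$ we always write $v$ for the deflection of $e$, and
\[
 z:=z_0(t)+\zeta,\quad p:=\zeta_\perp,\quad \eta:=e+\tfrac12\nabla v^\top\nabla v-\zeta,\quad \xi:=\dev\bbC\eta-H\zeta,\quad d:=-\int_\Omega\xi:n .
\]
The driving force of plastic flow is $\xi_0+\xi$, where $\xi_0(t):=\dev\sigma_0-Hz_0=\rho\min\{t/t_y,1\}\,n$. The relative energy is
\[
 \cI(t,q):=\tfrac12\ip{\bbC\eta}\eta+\tfrac H2\norm\zeta^2-\tfrac t2\cB(v)-\delta\ip{f(t)}v ,
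\]
and $D_\zeta\cI=-\xi$. Since $\ip\Sigma e=0$ for $e\in\bbS$, expanding the squares gives
\begin{equation}\label{eq:relative}
\begin{aligned}
 \cE^0(t,e,z)&=\int_0^t\big(\ip{\sigma_0}{\dot E_0}-\ip{\xi_0}{\dot z_0}\big)-\ip{\xi_0}\zeta+\cI(t,q),\\
 \partial_t\cE^0(t,e,z)&=\ip{\sigma_0}{\dot E_0}-\ip{\dot\xi_0}\zeta-\tfrac12\cB(v)-\dot a\,d-\delta\ip{\dot f}v .
\end{aligned}
\end{equation}
For a trajectory $q$ with $q(0)=0$ we define the \emph{excess dissipation} $\Delta$ and the function $Y$ by
\begin{equation}\label{eq:Y}
 \Delta(t):=\rho\Var(z;[0,t])-\int_0^t\ip{\xi_0}{\mathrm dz},\qquad Y(t):=\Delta(t)+\int_0^t\big(\tfrac12\cB(v)+\dot a\,d\big).
\end{equation}
The Stieltjes integral equals $\ip{\xi_0(t)}{z(t)}-\int_0^t\ip{\dot\xi_0}z$. As $\abs{\xi_0}\le\rho$, the function $\Delta$ is nondecreasing. By \eqref{eq:relative}, the inequality $\cE^0+\rho\Var(z)\le\int\partial_t\cE^0$ is the same as \eqref{eq:energy} below.

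\begin{definition}\label{def:local}
A bounded measurable map $q:[0,t_*]\to\cX$ with $q(0)=0$ and $\Var(z)<\infty$ is a \emph{local solution} if
\begin{alignat}{2}
 &D_e\cI(t,q(t))=0\quad\text{and}\quad\abs{\xi_0(t)+\xi(t)}\le\rho\ \text{ in }\Omega&\qquad&\text{for a.e.\ }t,\label{eq:local}\\
 &\Phi(t):=\cI(t,q(t))+Y(t)+\delta\int_0^t\ip{\dot f}v\le0&&\text{for all }t.\label{eq:energy}
\end{alignat}
\end{definition}

For $t>t_y$ the yield condition in \eqref{eq:local} reads $-\xi:n\ge\abs\xi^2/(2\rho)$. Hence
\begin{equation}\label{eq:depth}
 d=\norm{\xi:n}_1\qquad\text{and}\qquad\dot a\,d\ge\tfrac\Lambda2\norm\xi^2 .
\end{equation}
So $d$ measures the depth of elastic unloading, and every part of $Y$ is nondecreasing.

\paragraph{Buckling modes.}
We have $\cI(t,q)=\frac12Q_t(q)-\delta\ip{f(t)}v+\mathcal C(q)$, where
\[
 Q_t(q):=\ip{\bbC(e-\zeta)}{e-\zeta}+H\norm\zeta^2-t\cB(v).
\]
By the embedding $H^2\subset W^{1,4}$, the remainder satisfies $\norm{D^j\mathcal C(q)}\le C\norm q^{3-j}$ for $j\le2$ on bounded sets. The restriction of $Q_t$ to $\cX_n:=\{q\in\cX:p=0\}$ corresponds to Hill's comparison solid \cite{Hil58}.

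\begin{lemma}\label{lem:modes}
The form $Q_{t_c}$ is nonnegative on $\cX_n$. Its kernel there is finite-dimensional, and $q\mapsto v$ maps it bijectively onto the span of the minimizers in \eqref{eq:tc}. If $q=(e,\alpha n)\ne0$ is in the kernel and $\sigma:=\bbC(e-\alpha n)$, then
\[
 \sigma=-\bbD(\bar x\cdot\nabla^2v)\in L^\infty,\qquad H\alpha=\sigma:n,\qquad\alpha\neq0,\qquad\int_\Omega\alpha=0 .
\]
Moreover, $\sigma_\perp=0$ if $k=1$ and $\sigma_\perp\neq0$ if $k=2$.
\end{lemma}

\begin{proof}
Define $\bbC_\tg$ by $\bbC_\tg^{-1}:=\bbC^{-1}+H^{-1}n\otimes n$. Minimizing $Q_t(e,\alpha n)$ in $\alpha$ gives $H\alpha=\sigma:n$, $\sigma=\bbC_\tg e$, and the value $\ip{\bbC_\tg e}e-t\cB(v)$. For a symmetric $k\times k$ matrix $M$, the matrix $\mathbb LM:=\bbC_\tg^{-1}\bbD M$ is the unique minimizer of $\bbC_\tg G:G$ among symmetric $G$ with $G'=M$, and the minimum is $\bbD M:M$. Therefore
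\[
 \ip{\bbC_\tg e}e\ge\ip{\bbD\sym\nabla u}{\sym\nabla u}+\ip{\bbD(\bar x\cdot\nabla^2v)}{\bar x\cdot\nabla^2v},
\]
with equality if and only if $e=\mathbb Le'$.

Conversely, $-\mathbb L(\bar x\cdot\nabla^2v)\in\bbS$ for every $v\in H_0^2$. This is clear for $k=2$. For $k=1$ all entries are linear in $\bar x$. The lower right block is thus a symmetric gradient in $\bar x$. The off-diagonal block is a gradient in $\bar x$ plus a skew field, whose coefficient is a fixed linear function of $\partial_1^2v$ and hence the derivative of a function in $H_0^1$. This proves the first two assertions and the formula for $\sigma$. The minimizers solve a clamped, elliptic eigenvalue problem of fourth order with constant coefficients, so they are smooth up to the boundary.

The function $H\alpha=-\sum_j\bar x_j\,\bbD n':\nabla^2v_j$ has mean zero. The trace of $n'$ is a nonzero multiple of $(1-\frac k3)\operatorname{tr}\Sigma$, so $\bbD n'\neq0$. By the Fourier transform, a nonzero differential operator with constant coefficients is injective on $H^2_0(\omega)$. Hence $\alpha\neq0$. Finally, $\sigma_\perp=0$ if and only if $\sigma$ is pointwise a multiple of $\Sigma$, since $\dev$ is injective on symmetric $k\times k$ matrices. This always holds for $k=1$. For $k=2$ it would give $\bbD M:\nabla^2v=0$ for some symmetric $M\ne0$ orthogonal to $\Sigma$, and so $v=0$.
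\end{proof}

Let $q_j=(e_j,\alpha_jn)$, $j=1,\dots,N$, be a $\cB$-orthonormal basis of the kernel, with deflections $v_j$ and stresses $\sigma_j$. We decompose $q\in\cX$ as
\[
 q=\sum_jA_jq_j+q^\rem,\qquad A_j:=\cB(v,v_j),
\]
and denote by $\cX^\rem$ the subspace where $A=0$. Set $\Theta p:=(\ip{\sigma_j}p)_j$ and $f_*:=(\ip f{v_j})_j$. Then $\abs{\Theta p}\le C\norm p_1$ and $\Theta^*A=\sum_jA_j(\sigma_j)_\perp$. The number $\beta$ is the largest eigenvalue of $\Lambda\Theta\Theta^*$, so Lemma~\ref{lem:modes} gives the first assertion of Theorem~\ref{thm:law}. We also note that $\abs A^2\le\cB(v)$ and, integrating by parts, that $\abs A\le C\norm v$. For all $q\in\cX$,
\begin{equation}\label{eq:split}
 Q_t(q,q_j)=(t_c-t)A_j-(\Theta p)_j,\qquad Q_t(q)=(t_c-t)\abs A^2-2A\cdot\Theta p+Q_t(q^\rem).
\end{equation}

\begin{lemma}\label{lem:garding}
There is $\bar s>0$ such that the inequality $Q_t(q)\ge c\norm q^2-C\norm p_1^2$ holds
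\begin{enumerate}[(a)]
\item on $\cX^\rem$ and on $\bbS\times\{0\}$, for $t\le t_c+\bar s$;
\item on $\cX$, for $t\le t_1<t_c$, with constants depending on $t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity and continuity in $t$, it suffices to take $t=t_c$ in (a) and $t=t_1$ in (b). In each case, Lemma~\ref{lem:modes} shows that $Q_t$ is positive on the nonzero elements of the subspace that have $p=0$. If the inequality fails, there are $q^i$ with $\norm{q^i}=1$, $\norm{p^i}_1\to0$ and $\limsup Q_t(q^i)\le0$. The form $\cB$ is weakly continuous on $\cX$. So a weak limit $q$ has $p=0$ and $Q_t(q)\le0$, whence $q=0$. Then $\cB(v^i)\to0$ and $Q_0(q^i)\to0$, which contradicts the coercivity of $Q_0$.
\end{proof}

\paragraph{Linear response.}
The \emph{linear response} to $f$ is the solution $\hat q:[t_y,t_c)\to\cX$ of
\begin{equation}\label{eq:lin}
 Q_t(\hat q,\tilde q)=\ip{f(t)}{\tilde v}\ \text{ for all }\tilde q\in\cX_n,\qquad\partial_t\hat p=\Lambda\hat\xi_\perp,\qquad\hat p(t_y)=0,
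\end{equation}
where $\hat\xi:=\dev\bbC(\hat e-\hat\zeta)-H\hat\zeta$. By Lemma~\ref{lem:garding}(b), the first equation determines $\hat q$ from $\hat p$. Thus \eqref{eq:lin} is a linear differential equation for $\hat p$ in $L^2$ with continuous coefficients, and it has a unique solution. Put $\hat b:=\Theta\hat p+f_*$. By \eqref{eq:split}, $\hat A=\hat b/(t_c-t)$.

\begin{lemma}\label{lem:linear}
Let $\Pi$ be the orthogonal projection onto the eigenspace of $\Lambda\Theta\Theta^*$ for $\beta$. The limit
\[
 \cL(f):=\lim_{t\uparrow t_c}(t_c-t)^\beta\,\Pi\hat b(t)
\]
exists and defines a nonzero bounded linear map on $\cF$.
\end{lemma}

\begin{proof}
Write $s:=t_c-t$. Test \eqref{eq:lin} with $\hat q^\rem-(0,\hat p)\in\cX_n\cap\cX^\rem$. Lemma~\ref{lem:garding}(a) gives $\norm{\hat q^\rem}\le Cg$, where $g:=\norm{\hat p}+\norm{f(t)}$. Hence
\[
 \partial_t\hat p=s^{-1}\Lambda\Theta^*\hat b+O(g),\qquad\partial_t\hat b=s^{-1}\Lambda\Theta\Theta^*\hat b+\dot f_*+O(g).
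\]
Let $p^0$ be the orthogonal projection of $\hat p$ onto $\ker\Theta$. Then $\norm{\partial_tp^0}\le Cg$ and $g\le C(\abs{\hat b}+\norm{p^0}+\norm f)$. So $\psi:=s^\beta(\abs{\hat b}+\norm{p^0})$ satisfies
\[
 \dot\psi\le C\psi+Cs^\beta(\norm f+\norm{\dot f}),
\]
and Gronwall's lemma gives $s^\beta g\le C\norm f_{C^1}$. Since $\partial_t(s^\beta\Pi\hat b)=s^\beta\Pi\dot f_*+O(s^\beta g)$, the limit exists and is bounded in terms of $f$.

The $v_j$ are linearly independent, so there is $f^1\in L^2$ with $\Pi f^1_*\ne0$. Take $f=\chi(t)f^1$, where $\chi$ increases from $0$ to $1$ on $[t_c-\theta,t_c-\theta/2]$ and is constant on either side. The same estimate gives $s^\beta g\le C\theta^\beta$, and $g=0$ for $s>\theta$. Therefore $\abs{\cL(f)}\ge(\theta/2)^\beta\abs{\Pi f^1_*}-C\theta^{\beta+1}$, which is positive for small $\theta$.
\end{proof}

We define $\cF_0:=\ker\cL$. For rods we have $\Theta=0$ and $\cL(f)=f_*(t_c)$, as claimed in Theorem~\ref{thm:main}. In general,
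\begin{equation}\label{eq:blowup}
 f\notin\cF_0\quad\Longrightarrow\quad\liminf_{t\uparrow t_c}\abs{\hat b(t)}>0\quad\Longrightarrow\quad\int_{t_y}^{t_c}\cB(\hat v)\ge\int_{t_y}^{t_c}\abs{\hat A}^2=\infty .
\end{equation}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:apriori} and~\ref{sec:compact} reduce the theorems to statements about local solutions, which are proved in the remaining subsections. We assume that the number $\bar s$ of Lemma~\ref{lem:garding} satisfies $t_y<t_c-\bar s$ and $t_c+\bar s<T$. We shall reduce $\bar s$, and a radius $\bar r\le1$, finitely many times, independently of $f$.

\subsection{A priori estimates; Proof of Theorem~\ref{thm:exist}}\label{sec:apriori}

Let $\tilde\omega$ be a ball that contains $\omega$ compactly, and extend $y$ by $\iota^h$ to $\tilde\omega\times S$. We use the rigidity estimate in the following form, see \cite[Thm.~6 and Rem.~5]{FJM06} for plates and \cite{MM04}, \cite[Prop.~3.6]{Neu12} for rods. \emph{If $D:=\norm{\dist(\nabla_hy,\SO(3))}$, there is $R\in H^1(\tilde\omega,\R^{3\times3})$ with $\norm{\nabla_hy-R}+h\norm{\nabla R}\le CD$. If $D/h$ is small, $R$ can be chosen with values in $\SO(3)$.}

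If $\cW^h<\infty$, then $I+h^2z$ lies in the compact set $K_\pl$. The lower bounds on $W_\el$ and $W_\pl$ then give $D^2\le Ch^4(1+\cW^h)$. Since $\nabla_hy=I$ outside $\Omega$, Poincar\'e's inequality yields
\begin{equation}\label{eq:apriori}
 h^{-2}\norm{\nabla_hy-R}+h^{-1}\norm{R-I}_{H^1}+\norm{v[y]}+\norm z\le C(1+\cW^h)^{1/2}.
\end{equation}
With $F_\el:=F_0^h\nabla_hy\,(I+h^2z)^{-1}$, the power is
\begin{equation}\label{eq:power}
 \partial_t\cE^h=h^{-2}\int_\Omega DW_\el(F_\el)F_\el^\top:\dot E_0(F_0^h)^{-1}-\delta\ip{\dot f}{v[y]} .
\end{equation}
By \eqref{eq:control} and \eqref{eq:apriori}, $\abs{\partial_t\cE^h}\le C(1+\cW^h)\le C(\cE^h+C)$. We apply Gronwall's lemma to the right-hand side of \eqref{eq:energy3d}, and then to $t'\mapsto\cE^h(t',q^h(t))$. For approximate local solutions and all $t,t'$ we obtain
\begin{equation}\label{eq:bounds}
 \cW^h(t',q^h(t))+\Diss^h(z^h;[0,T])+\abs{\partial_t\cE^h(t,q^h(t))}\le C .
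\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The incremental functional is bounded below by \eqref{eq:apriori} and finite at the previous state, so approximate minimizers exist. Write $v_i:=v[y_i]$. Comparing with the previous state and summing gives \eqref{eq:energy3d} with $\kappa_h=T\tau_h$, and with the additional term $\frac{\nu_h}{2\tau_h}\sum_{i\tau_h\le t}\norm{v_i-v_{i-1}}^2$ on the left. As above, this term is bounded. Since $\tau_h/\nu_h\to0$, Definition~\ref{def:sol}(c) follows.

Next compare with an arbitrary $\hat q$. Use the triangle inequality for $\cD^h$ and Poincar\'e's inequality $\norm{v[\hat y]-v_i}\le C\abs{\hat q-(y_i,z_i)}_h$. For $t\in[i\tau_h,(i+1)\tau_h)$ and $i\geq1$, we obtain \eqref{eq:stab} with
\[
 t^h=i\tau_h,\qquad\varrho_h(t)=C\tfrac{\nu_h}{\tau_h}\norm{v_i-v_{i-1}},\qquad L_h=C\tfrac{\nu_h}{\tau_h}.
\]
For $i=0$ it holds because $(\iota^h,0)$ minimizes $\cE^h(0,\cdot)$. Finally, $\int_0^T\varrho_h^2+\kappa_hL_h\le C\nu_h\to0$.
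\end{proof}

\subsection{Compactness and passage to local solutions}\label{sec:compact}

\begin{proposition}\label{prop:static}
Let $\cW^h(t,y^h,z^h)$ be bounded and $z^h\wto z\in L^2(\Omega,\Dev)$. Along a subsequence there is $e\in\bbS$ with $v[y^h]\to v$ in $L^2$, such that the following holds for all $t^h\to t$.
\begin{enumerate}[(a)]
\item $\liminf\cE^h(t^h,y^h,z^h)\ge\cE^0(t,e,z)$. If $t\neq t_y$, then $\partial_t\cE^h(t^h,y^h,z^h)\to\partial_t\cE^0(t,e,z)$.
\item If $(y^h,z^h)$ satisfies \eqref{eq:stab} with $\varrho_h(t)\to0$, then $q=(e,z-z_0(t))$ satisfies \eqref{eq:local} at time $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1 -- The limiting strain:}
Let $R^h$ be the rotation fields in \eqref{eq:apriori}. Along a subsequence,
\[
 \Xi^h:=h^{-1}(R^h-I)\wto\Xi\ \text{ in }H^1(\tilde\omega),\qquad J^h:=h^{-2}\big((R^h)^\top\nabla_hy^h-I\big)\wto J\ \text{ in }L^2,
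\]
and $\Xi=0$ outside $\omega$. We have $h^{-1}\sym\Xi^h=-\frac12(\Xi^h)^\top\Xi^h\to-\frac12\Xi^\top\Xi$ in $L^2$, so $\Xi$ is skew. Moreover, $h^{-1}(\nabla_hy^h-I)\to\Xi$ in $L^2$. Hence
\begin{equation}\label{eq:position}
 \big((y^h)',h^{-1}\bar y^h\big)\to(x',\bar x+v(x'))\quad\text{in }H^1,
\end{equation}
where $\nabla v$ is the lower left block of $\Xi$. In particular, $v\in H_0^2$. Let $w\in H^1_0$ be the lower right block of $\Xi$.

Put $\varphi^h:=h^{-3}\big(y^h-\int_Sy^h-hR^h(0,\bar x)\big)$. Then $\bar\nabla\varphi^h$ consists of the last $m$ columns of $R^hJ^h$. By Poincar\'e's inequality on $S$, $\varphi^h\wto\varphi$ in $L^2(\omega,H^1(S))$. The first $k$ columns of $R^hJ^h$ equal
\[
 g^h+\nabla'\big(\Xi^h(0,\bar x)\big)+h\nabla'\varphi^h,
\]
where $g^h(x')\wto g$ is their mean over $S$. Thus $J=\big(g+\nabla'(-\nabla v^\top\bar x,w\bar x)\,\big|\,\bar\nabla\varphi\big)$.

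The field $u^h:=h^{-2}\int_S((y^h)'-x')$ lies in $H^1_0(\omega)$ and satisfies $\nabla u^h=(g^h)'+h^{-1}(\Xi^h)'$. Its symmetric gradient is bounded, so $u^h\wto u$ in $H_0^1$ by Korn's inequality. It follows that $\Xi'=0$ and $\sym g'=\sym\nabla u+\frac12\nabla v^\top\nabla v$. The contribution of the lower block $\bar g$ of $g$ to $\sym J$ is obtained by adding $(\bar g^\top\bar x,0)$ to $\varphi$. Hence $\sym J=e+\frac12\nabla v^\top\nabla v$ with $e\in\bbS$.

\step{Step 2 -- Energy and power:}
Write $F_\el=R^h(I+h^2G^h)$ and $P^h:=I+h^2z^h$. Then
\[
 G^h=\big[(R^h)^\top E_0(t^h)R^h(I+h^2J^h)+J^h-z^h\big](P^h)^{-1}\wto G:=E_0(t)+J-z\quad\text{in }L^2,
\]
because $R^h$ and $(P^h)^{-1}$ are bounded and tend to $I$ in measure. The set $\{\abs{G^h}+\abs{z^h}\le h^{-1}\}$ has asymptotically full measure. Taylor expansion on this set and weak lower semicontinuity give the lower bound. The power converges by \eqref{eq:power} and Lemma~\ref{lem:stress}. The limiting stress is $\sigma:=\bbC G=\sigma_0+\bbC\eta$.

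\step{Step 3 -- Equilibrium:}
Let $\tilde u,\tilde v,\tilde w$ be smooth with compact support in $\omega$, with $\tilde w$ skew, and let $\psi\in C_c^\infty(\omega\times\R^m,\R^3)$. Fix $\chi\in C_c^\infty(\R^m,\R^m)$ that equals the identity on the unit ball. For $y\in\R^3$ define
\[
 \phi^h(y):=\Big(\tilde u(y')-\tfrac1h\nabla\tilde v(y')^\top\chi(\bar y),\ \tfrac1h\tilde v(y')+\tfrac1h\tilde w(y')\chi(\bar y)\Big)+h\,\psi\big(y',\tfrac{\bar y}h\big).
\]
Then $\abs{\nabla\phi^h}\le C/h$. Since $\abs\chi+\abs{\nabla\chi-I}\le C\abs{\bar y}$, we also have $\abs{\sym\nabla\phi^h}\le C(1+\abs{\bar y}/h)$. We use \eqref{eq:position}, Vitali's theorem and the identity $-v\cdot\nabla^2\tilde v=\sym(\nabla v^\top\nabla\tilde v)-\sym\nabla(\nabla\tilde v^\top v)$ to find
\[
 \sym\nabla\phi^h(y^h)\to M:=\tilde e+\sym(\nabla v^\top\nabla\tilde v)\ \text{ in }L^2,\qquad\tilde e:=e(\tilde u-\nabla\tilde v^\top v,\tilde v,\tilde w,\tilde\varphi).
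\]
Here $\tilde\varphi:=\psi(x',\bar x+v(x'))$, to which we add $((\partial_1\tilde w\,v)\cdot\bar x,0,0)$ if $k=1$. As $v$ is continuous, the strains $\tilde e$ of this form are dense in $\bbS$.

The deformations $y_\gamma:=y^h+\gamma h^2\phi^h(y^h)$ satisfy the boundary condition. We have $\abs{(y_\gamma-y^h,0)}_h\le C\gamma$, and $\partial_\gamma v[y_\gamma]\to\tilde v$ in $L^2$. The elastic part of $y_\gamma$ is
\[
 F_\gamma=(I+\gamma h^2M^h)F_\el,\qquad M^h:=F_0^h\,\nabla\phi^h(y^h)\,(F_0^h)^{-1}=\nabla\phi^h(y^h)+O(h).
\]
By \eqref{eq:control} we may differentiate under the integral:
\[
 \frac{\mathrm d}{\mathrm d\gamma}\cW^h(t^h,y_\gamma,z^h)=h^{-2}\int_\Omega DW_\el(F_\gamma)F_\gamma^\top:\sym\big(M^h(I+\gamma h^2M^h)^{-1}\big).
\]
The last factor equals $\sym M^h+O(\gamma)$. In the polar decomposition of $I+\gamma h^2M^h$, the rotation is $I+O(h)$ and the stretch is $I+O(\gamma h^2(1+\abs{\sym M^h}))$. Therefore, if $\gamma\to0$ with $h$, then $F_\gamma=\tilde R^h(I+h^2\tilde G^h)$ with $\tilde R^h\to I$ in measure and $\tilde G^h-G^h\to0$ in $L^2$. By \eqref{eq:control} and Lemma~\ref{lem:stress}, the derivative then tends to $\ip\sigma M$.

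Choose $\gamma_h:=(\kappa_h/L_h)^{1/2}+h/L_h$, so that $\gamma_hL_h\to0$ and $\kappa_h/\gamma_h\to0$. Insert $(y_{\gamma_h},z^h)$ into \eqref{eq:stab}, divide by $\gamma_h$ and apply the mean value theorem. This gives $\ip\sigma M\ge\delta\ip{f(t)}{\tilde v}$. Changing the sign of the test functions and using density, we conclude that $D_e\cI=0$.

\step{Step 4 -- Yield condition:}
Let $\tilde\zeta\in L^\infty(\Omega,\Dev)$. Let $\tilde\zeta^h$ equal $\tilde\zeta$ where $\abs{z^h}\le h^{-1}$, and zero elsewhere. For small $h$ and $0\le\gamma\le1$,
\[
 I+h^2z_\gamma:=\exp(\gamma h^2\tilde\zeta^h)P^h\in K_\pl,\qquad\norm{z_\gamma-z^h}\le C\gamma,\qquad\cD^h(z^h,z_\gamma)\le\gamma\rho\norm{\tilde\zeta}_1 .
\]
The elastic part is $F_\gamma=F_\el\exp(-\gamma h^2\tilde\zeta^h)$, and the elastic energy has the derivative $-h^{-2}\int F_\gamma^\top DW_\el(F_\gamma):\tilde\zeta^h$. For $\gamma\le\gamma_h$ this tends to $-\ip\sigma{\tilde\zeta}$, by Lemma~\ref{lem:stress}. The derivative of the hardening energy tends to $H\ip z{\tilde\zeta}$, by Taylor expansion. As in Step~3 we obtain $\ip{\sigma-Hz}{\tilde\zeta}\le\rho\norm{\tilde\zeta}_1$, which means $\abs{\xi_0+\xi}\le\rho$.
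\end{proof}

\begin{proposition}\label{prop:compact}
There is $\bar r>0$ with the following property. Let $r,\delta\le\bar r$, and let $q^h$ be approximate local solutions. Suppose that $t_h\to t_*\le t_c+\bar s$ and $\norm{v^h}\le r$ on $[0,t_h)$. Then there are a subsequence and a local solution $q$ on $[0,t_*]$ with $\norm v\le r$, such that $v^h(t_h)\to v(t_*)$ in $L^2$ and $v(t)$ is a limit point of $v^h(t)$ for every $t<t_*$.
\end{proposition}

\begin{proof}
\step{Step 1 -- Construction:}
We may assume that $\varrho_h\to0$ a.e. By \eqref{eq:bounds} and Lemma~\ref{lem:diss}, the $z^h$ are bounded in $L^2$ and have bounded variation in $L^1$. Helly's theorem gives a subsequence with $z^h(t)\wto z(t)$ for all $t<t_*$ and $z^h(t_h)\wto:z(t_*)$. By Lemma~\ref{lem:diss}, $z$ takes values in $\Dev$, and $\rho\Var(z)$ is bounded by the lower limit of the dissipations on each interval $[0,t]$.

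For $t<t_*$, choose a $t$-dependent subsequence along which $\partial_t\cE^h(t,q^h(t))$ tends to its upper limit, and let $e(t)$ be given by Proposition~\ref{prop:static}. Obtain $e(t_*)$ from the states $q^h(t_h)$. Then \eqref{eq:local} holds for a.e.\ $t$. We have $\norm{v(t)}\le r$ for all $t$, where for $t=t_*$ we use Definition~\ref{def:sol}(c). The function $\partial_t\cE^0(t,e(t),z(t))$ is measurable, being an upper limit of measurable functions. Fatou's lemma, \eqref{eq:energy3d} and \eqref{eq:relative} yield
\begin{equation}\label{eq:pre}
 \cI(t,q(t))+\Delta(t)+\int_0^t\big(\tfrac12\cB(v)+\dot a\,d+\delta\ip{\dot f}v\big)\le0\qquad\text{for all }t\le t_*,
\end{equation}
with a measurable integrand. At $t=0$ this forces $q=0$. It remains to show that $q$ is measurable.

\step{Step 2 -- Smallness and measurability:}
By \eqref{eq:pre} and \eqref{eq:depth}, $\cI\le C\delta r$. As $\cB(v)\le C\norm v\norm v_{H^2}$, we get
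\[
 \norm\eta^2+\norm\zeta^2\le Cr\norm v_{H^2}+C\delta r .
\]
The first moments of $(\eta+\zeta)'$ over $S$ are those of $e'$, so $\norm v_{H^2}\le C(\norm\eta+\norm\zeta)$. Hence
\begin{equation}\label{eq:small}
 \norm{q(t)}\le C(r+\delta)\qquad\text{for all }t .
\end{equation}
By Lemma~\ref{lem:garding}(a), $\cI$ is uniformly convex in $e$ on this ball if $\bar r$ is small. So at the times where \eqref{eq:local} holds, $e(t)$ is a Lipschitz function of $(t,\zeta(t))$. The map $\zeta$ is weakly measurable, hence measurable, and so is $q$.
\end{proof}

Let $\cS_\delta$ be the set of all local solutions obtained in this way with $r=\bar r$. Bounds on the limits are transferred back by a stopping argument.

\begin{remark}\label{rem:stop}
Let $t\le t_c+\bar s$ and $M<r\le\bar r$. Suppose that all solutions given by Proposition~\ref{prop:compact} with this $r$ and with $t_*\le t$ satisfy $\norm{v(t_*)}\le M$. Then $\limsup_h\sup_{[0,t]}\norm{v^h}\le M$. Indeed, given any $t_h'\le t$, let $t_h$ be the smaller of $t_h'$ and $\inf\{\tau:\norm{v^h(\tau)}>r\}$. If $t_h<t_h'$, then $\norm{v^h(t_h)}\ge r$ by right-continuity. The proposition excludes this for small $h$, and then gives $\limsup_h\norm{v^h(t_h')}\le M$.
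\end{remark}

\subsection{Stability; Proof of Theorem~\ref{thm:main} (a) and (b)}\label{sec:stability}

From now on, $q$ is a local solution with $t_*\le t_c+\bar s$, $\norm v\le\bar r$ and $0\le\delta\le\bar r$. The proof of \eqref{eq:small} applies to every local solution with $\norm v\le r$. We set
\[
 X(t):=\norm{q(t)},\qquad b(t):=\Theta p(t)+\delta f_*(t).
\]

\begin{lemma}
For all $t'\le t$ we have $Y\le C(X^2+\delta^2)$ and
\begin{gather}
 \norm{p(t)-p(t')}_1^2\le C\big(t-t'+X(t')+X(t)+\delta\big)\big(Y(t)-Y(t')\big),\label{eq:P}\\
 Y+c\norm{q^\rem}^2\le A\cdot b-\tfrac12(t_c-t)\abs A^2+C\big(\abs A^3+\norm p_1^2+\delta^2+\delta Y^{1/2}\big).\label{eq:E}
\end{gather}
For a.e.\ $t>t_y$,
\begin{equation}\label{eq:M}
 \abs{(t_c-t)A-b}\le C(d+X^2).
\end{equation}
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\norm v^2\le C\cB(v)$. Hence \eqref{eq:energy} implies
\begin{equation}\label{eq:IY}
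 \cI(t,q(t))+Y(t)\le C\delta Y(t)^{1/2},
\end{equation}
and the bound on $Y$ follows. Inserting \eqref{eq:split} and Lemma~\ref{lem:garding}(a) into \eqref{eq:IY} gives \eqref{eq:E}; the term $C\norm{q^\rem}^3$ is absorbed if $\bar r$ is small. By \eqref{eq:local}, $D_q\cI(t,q)q_j=-\ip\xi{\alpha_jn}$. By \eqref{eq:depth} this is at most $\norm{\alpha_j}_{L^\infty}d$ in modulus. With \eqref{eq:split} we obtain \eqref{eq:M}.

For $G\in\Dev$ we have $\abs{G_\perp}^2\le2\abs G(\abs G-\abs{G:n})$. So for $\tilde z\in L^2(\Omega,\Dev)$ and any time $\tau$,
\begin{equation}\label{eq:angle}
 \norm{\tilde z_\perp}_1^2\le\tfrac2\rho\norm{\tilde z}_1\big(\rho\norm{\tilde z}_1-\ip{\xi_0(\tau)}{\tilde z}\big).
\end{equation}
Apply this to the increments of $z$ on a partition of $[t',t]$, use the Cauchy--Schwarz inequality and refine the partition. The result is
\[
 \norm{p(t)-p(t')}_1^2\le\tfrac2\rho\Var(z;[t',t])\,\big(\Delta(t)-\Delta(t')\big).
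\]
Finally, $\rho\Var(z;[t',t])\le Y(t)+\int_{t'}^t\ip{\xi_0}{\mathrm dz}\le C(t-t'+X(t')+X(t)+\delta)$, by an integration by parts. This proves \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:below}
Let $t_1<t_c$. If $\delta$ is small, then $\limsup_h\sup_{[0,t_1]}\norm{v^h}\le C(t_1)\delta$, and every $q\in\cS_\delta$ satisfies $X^2+Y\le C(t_1)\delta^2$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Here the constants depend on $t_1$. Let $q$ be a local solution with $t_*\le t_1$ and $\norm v\le r$, where $r$ and $\delta$ are small. By \eqref{eq:small}, \eqref{eq:IY} and Lemma~\ref{lem:garding}(b), we have $X^2+Y\le C(\norm p_1^2+\delta^2)$. By \eqref{eq:P},
\[
 X(t)^2+Y(t)\le C\big(X(t')^2+\delta^2\big)+C(t-t'+r+\delta)\,Y(t).
\]
The last term is absorbed if $t-t'$, $r$ and $\delta$ are below a fixed threshold. Finitely many steps, starting from $X(0)=0$, give $X^2+Y\le C\delta^2$. Remark~\ref{rem:stop} now yields the first claim. Applied with a slightly larger $t_1$, that claim shows that all $q\in\cS_\delta$ satisfy $\norm v\le r$ for $t\le t_1$. This gives the second claim.
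\end{proof}

This proves Theorem~\ref{thm:main}(a). Near $t_c$, the deflection is held back by elastic unloading. The next lemma expresses this.

\begin{lemma}[Unloading barrier]\label{lem:barrier}
If $\bar r$ and $\bar s$ are small, then
\[
 X(t)\le C\big(t-t'+X(t')+\delta\big)\qquad\text{for }t_c-\bar s\le t'\le t\le t_* .
\]
\end{lemma}

\begin{proof}
Let $D:=X(t')+\delta$ and $\theta:=\bar r+\bar s$. Quantities without argument are taken at time $t$. By \eqref{eq:small}, \eqref{eq:P} and the bound on $Y$, we have $\norm p_1+\abs b\le CD+C\theta^{1/2}X$. Then \eqref{eq:E} gives
\[
 \norm{q^\rem}\le C\theta^{1/4}X+C(DX)^{1/2}+CD .
\]
Let $\tilde z:=z(t)-z(t')$. Since $\xi_0=\rho n$ on $[t',t]$,
\[
 Y\ge\rho\int_\Omega\big(\abs{\tilde z}-\tilde z:n\big)\ge2\rho\int_\Omega(\tilde z:n)_- .
\]
The function $\tilde z:n$ differs from $\alpha:=\sum_jA_j\alpha_j$ by at most $C(\norm{q^\rem}+D+t-t')$ in $L^1$. By Lemma~\ref{lem:modes}, $\int\alpha_-=\frac12\norm\alpha_1\ge c\abs A$. Therefore
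\[
 X\le C\big(\abs A+\norm{q^\rem}\big)\le C\big(Y+\norm{q^\rem}+D+t-t'\big)\le C\theta^{1/4}X+C(DX)^{1/2}+C(D+t-t').
\]
The claim follows for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $0<s_1\le\bar s$, and apply Lemmas~\ref{lem:below} and~\ref{lem:barrier} with $t_1=t'=t_c-s_1$. For $q\in\cS_\delta$ and small $\delta$ we obtain
\[
 \norm{v(t_*)}\le C\big((t_*-t_c)_++s_1\big)+C(s_1)\delta .
\]
We now fix $\bar r$ and reduce $\bar s$ until $2C\bar s<\bar r$. By Remark~\ref{rem:stop}, the same bound holds for $\limsup_h\sup_{[0,t]}\norm{v^h}$, with $t$ in place of $t_*$. Let $\delta\to0$ and then $s_1\to0$.
\end{proof}

In particular, let $\delta$ be small and $t\le t_c+\bar s$. Then each subsequence of $v^h(t)$ has a further subsequence that converges to the final value $v(t)$ of some $q\in\cS_\delta$ with $t_*=t$. It therefore suffices to prove the remaining statements uniformly for $q\in\cS_\delta$.

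\subsection{Linearization and buckling; Proof of Theorem~\ref{thm:main} (c)}\label{sec:buckling}

Definition~\ref{def:local} contains no flow rule. We recover it below $t_c$, and use it to justify the linear response.

\begin{proposition}\label{prop:linear}
Let $t_y<t_1<t_c$. As $\delta\to0$, uniformly over $q\in\cS_\delta$ with $t_*\ge t_1$,
\[
 \delta^{-1}b(t_1)\to\hat b(t_1),\qquad\liminf\delta^{-2}Y(t_1)\ge\frac12\int_{t_y}^{t_1}\cB(\hat v).
\]
\end{proposition}

\begin{proof}
We work on $[0,t_1]$, with constants depending on $t_1$. By Lemma~\ref{lem:below}, $X^2+Y\le C\delta^2$.

\step{Step 1 -- A lower energy estimate:}
Let $t'$ be a time at which \eqref{eq:local} holds; the time $0$ is one. Let $t'<t\le t'+\theta$, with $\theta$ small. Set $\tilde q:=q(t)-q(t')$ and $\tilde z:=z(t)-z(t')$, and
\[
 g:=\rho\norm{\tilde z}_1-\ip{\xi_0(t')+\xi(t')}{\tilde z}\ge0 .
\]
Taylor expansion with \eqref{eq:local}, and the definition of $\Delta$, give
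\begin{align*}
 \cI(t',q(t))-\cI(t',q(t'))&\ge-\ip{\xi(t')}{\tilde z}-\big(a(t)-a(t')\big)d(t')+\tfrac12Q_{t'}(\tilde q)-C\delta\norm{\tilde q}^2,\\
 \Delta(t)-\Delta(t')&\ge\rho\norm{\tilde z}_1-\ip{\xi_0(t')}{\tilde z}-\int_{t'}^t\ip{\dot\xi_0(\tau)}{z(t)-z(\tau)}\dd\tau .
\end{align*}
We have $\norm{\tilde z}\le\norm{\tilde q}+C(t-t')$ and $\norm{\xi(t')}\le C\delta$. So \eqref{eq:angle} yields
\[
 \norm{\tilde z_\perp}_1^2\le C(\theta+\delta)\,g+C\delta\big(\norm{\tilde q}^2+(t-t')^2\big).
\]
We insert this into Lemma~\ref{lem:garding}(b) and add $\cI(t,q(t))-\cI(t',q(t))$. For small $\theta$ and $\delta$, the function $\Phi$ of \eqref{eq:energy} satisfies
\begin{multline}\label{eq:lower}
 \Phi(t)-\Phi(t')\ge\tfrac12g+c\norm{\tilde q}^2-C\delta(t-t')^2-C\delta\int_{t'}^t\norm{q(\tau)-q(t)}\dd\tau\\
 +\int_{t'}^t\Big(\dot a(\tau)\big(d(\tau)-d(t')\big)-\ip{\dot\xi_0(\tau)}{z(t)-z(\tau)}\Big)\dd\tau .
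\end{multline}
The number $d$ is a Lipschitz function of $q$. Hence, in particular,
\begin{equation}\label{eq:lower2}
 \Phi(t)-\Phi(t')\ge c\norm{\tilde q}^2-C(t-t')^2-C\int_{t'}^t\big(\norm{q(\tau)-q(t')}+\norm{q(\tau)-q(t)}\big)\dd\tau .
\end{equation}

\step{Step 2 -- Regularity in time:}
Divide \eqref{eq:lower2} by $t-t'$ and keep $t-t'$ fixed. Integrate in $t'$ against a nonnegative test function, and let $t-t'\to0$. Translations are continuous in $L^1(0,t_1;\cX)$, so $\dot\Phi\ge0$ in the sense of distributions. With $t'=0$, \eqref{eq:lower2} gives $\Phi(t)\ge-Ct$ for $t\le\theta$. Since $\Phi\le0$, we conclude that $\Phi=0$ a.e.

Consider the times at which both \eqref{eq:local} and $\Phi=0$ hold. By \eqref{eq:lower2}, the oscillation $o$ of $q$ over those that lie in an interval of length $\ell\le\theta$ satisfies $co^2\le C\ell^2+C\ell o$. So $q$ is Lipschitz on this set of full measure. For $t'$ in this set and arbitrary $t>t'$, \eqref{eq:lower2} and $\Phi(t)\le0$ give $\norm{q(t)-q(t')}^2\le C(t-t')$. Hence $q$ is Lipschitz on all of $[0,t_1]$.

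\step{Step 3 -- Flow rule and rates:}
For a.e.\ $t'$, the left-hand side of \eqref{eq:lower} is nonpositive. Divide by $t-t'$ and let $t\downarrow t'$. We get $\rho\norm{\dot z}_1\le\ip{\xi_0+\xi}{\dot z}$. Together with the yield condition, this is the flow rule
\[
 \rho\,\dot z=\abs{\dot z}\,(\xi_0+\xi)\qquad\text{a.e.}
\]
Dividing by $(t-t')^2$ instead gives $c\norm{\dot q}^2\le C\delta(1+\norm{\dot q})-\frac12\dot a\,\dot d+\frac12\ip{\dot\xi_0}{\dot z}$. The integrals of the last two terms over $[0,t_1]$ are fixed multiples of $d(t_1)-d(t_y)$ and $\ip n{\zeta(t_y)}$. Hence $\int_0^{t_1}\norm{\dot q}^2\le C\delta$. Since $\rho\dot p=\abs{\dot z}\xi_\perp$ and $\abs[\big]{\abs{\dot z}-\dot a}\le\abs{\dot\zeta}$, we arrive at
\begin{equation}\label{eq:viscous}
 \norm[\Big]{p(t)-\Lambda\int_{t_y}^t\xi_\perp}_1\le C\int_0^t\norm{\dot\zeta}\norm\xi\le C\delta^{3/2}\qquad\text{for }t_y\le t\le t_1 .
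\end{equation}

\step{Step 4 -- The limit:}
Take any sequence $\delta\to0$ and solutions in $\cS_\delta$. Along a subsequence, $q/\delta$ converges weakly-$*$ in $L^\infty(t_y,t_1;\cX)$. For $\tilde q=(\tilde e,\tilde\alpha n)$ with $\tilde\alpha$ bounded, \eqref{eq:local} and \eqref{eq:depth} give
\[
 \abs{Q_t(q,\tilde q)-\delta\ip f{\tilde v}}\le C(\tilde q)\,(d+\delta^2),\qquad\text{and}\qquad\int_{t_y}^{t_1}d\le CY(t_1)\le C\delta^2 .
\]
So the limit satisfies the first equation in \eqref{eq:lin}, and by \eqref{eq:viscous} it satisfies the other two. It is therefore $\hat q$. Moreover, \eqref{eq:viscous} shows that $p(t_1)/\delta\wto\hat p(t_1)$, which is the first claim. The second follows from $Y(t_1)\ge\frac12\int_{t_y}^{t_1}\cB(v)$ and weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $q\in\cS_\delta$ with $t_*>t_c$, and put $s_1:=\frac12(t_*-t_c)$. We consider times $t=t_c+s$ with $s_1\le s\le2s_1$. The constants are independent of $s_1$, while $\delta$ is small depending on $s_1$ and $f$.

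By Proposition~\ref{prop:linear}, \eqref{eq:blowup} and the monotonicity of $Y$, we have $Y(t_c)/\delta^2\to\infty$. By Lemma~\ref{lem:below}, $X(t_c-s_1)\le C(s_1)\delta$. For small $\delta$ we thus have
\[
 Y(t_c)>0,\qquad X(t_c-s_1)^2+\delta^2\le s_1\min\{s_1,Y(t_c)\}.
\]
Lemma~\ref{lem:barrier} and \eqref{eq:P}, with $t'=t_c-s_1$, now give
\[
 X\le Cs,\qquad\norm p_1^2+\abs b^2+\delta^2\le CsY .
\]
If $\bar s$ is small, \eqref{eq:E} becomes
\begin{equation}\label{eq:after}
 \tfrac12Y+c\norm{q^\rem}^2\le A\cdot b+\tfrac s2\abs A^2+C\abs A^3 .
\end{equation}
We use this in two ways. First, the bounds $\abs b\le C(sY)^{1/2}$ and $\abs A\le Cs$ show that
\begin{equation}\label{eq:YA}
 Y+\norm{q^\rem}^2\le Cs\abs A^2,\qquad\text{and so}\qquad X\le C\abs A .
\end{equation}
Second, \eqref{eq:M} reads $\abs{sA+b}\le C(d+\abs A^2)$. Inserting this into \eqref{eq:after} gives
\[
 2\abs A(sY)^{1/2}\le Y+s\abs A^2\le C\abs A\,(d+\abs A^2)\qquad\text{for a.e.\ }s .
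\]
Here $A\neq0$ by \eqref{eq:YA}. Hence $\frac12\cB(v)+\dot a\,d\ge c(sY)^{1/2}$, and by \eqref{eq:Y},
\[
 Y(t_c+s)\ge\underline Y(s):=Y(t_c)+c\int_{s_1}^s\big(\tau\,Y(t_c+\tau)\big)^{1/2}\dd\tau .
\]
The function $\underline Y$ is positive and absolutely continuous, and $\frac{\mathrm d}{\mathrm ds}\underline Y^{1/2}\ge\frac c2s^{1/2}$. Therefore $Y(t_*)\ge cs_1^3$. By \eqref{eq:YA}, which holds at every time, $\norm{v(t_*)}\ge c\abs{A(t_*)}\ge cs_1$.
\end{proof}

\subsection{Imperfection sensitivity; Proof of Theorem~\ref{thm:law}}\label{sec:law}

The hypothesis means that $\Lambda\norm{\Theta^*A}^2=\beta\abs A^2$ for all $A\in\R^N$. Let $q\in\cS_\delta$ with $t_*=t_c$. We write
\[
 s:=t_c-t,\qquad Z:=\frac{\abs b^2}{2s}.
\]
We show that $Y$ and $Z$ grow like $\delta^2s^{-1-2\beta}$ until they reach $s^3$. From then on Lemma~\ref{lem:barrier} takes over. Fix a small $\eps>0$. The constants $c,C$ do not depend on $\eps$, and $\delta$ is small depending on $\eps$ and $f$.

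\step{Step 1 -- Initial time:}
Apply Lemmas~\ref{lem:below} and~\ref{lem:barrier} and \eqref{eq:P} with $t'=t_c-\eps^2$. They give $\norm p_1^2+\delta^2\le C_\eps\delta^2+C\eps^2Y$ on $[t',t_c]$, with $C_\eps\ge1$. By Proposition~\ref{prop:linear} and \eqref{eq:blowup}, there is $t_0\in(t',t_c)$, independent of $\delta$, with $C_\eps\delta^2\le\eps^2Y(t_0)$. By \eqref{eq:E} we have, on $[t_0,t_c]$,
\begin{equation}\label{eq:D1}
 \delta^2\le\eps^2Y,\qquad(1-C\eps)Y+c\norm{q^\rem}^2\le A\cdot b-\tfrac s2\abs A^2+C\abs A^3 .
\end{equation}
Let $s_i:=(1-\eps)^i(t_c-t_0)$ and $t_i:=t_c-s_i$. An index $i$ denotes evaluation at $t_i$. In Steps~2 and~3 we assume
\begin{equation}\label{eq:H}
 X_i+\delta\le\eps s_i,\qquad Z_i\le\eps^4s_i^3,
\end{equation}
and we work on $[t_i,t_{i+1}]$, an interval of length $\eps s_i$.

\step{Step 2 -- Bounds on one interval:}
Lemma~\ref{lem:barrier} gives $X\le C\eps s$. So the right-hand side of \eqref{eq:D1} is at most $A\cdot b-\frac12(1-C\eps)s\abs A^2$. It follows that
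\begin{equation}\label{eq:D2}
 Y\le(1+C\eps)Z,\qquad\norm{q^\rem}^2\le CZ,\qquad X\le C\abs b/s .
\end{equation}
By \eqref{eq:P},
\begin{equation}\label{eq:D3}
 \abs{b-b_i}^2\le C\eps s_i(Y-Y_i)+C\eps^2s_i^2\delta^2\le C\eps\abs b^2 .
\end{equation}
Hence $Z=(1+O(\eps^{1/2}))Z_i$. With \eqref{eq:H} we get $\abs b\le C\eps^2s^2$ and $X\le C\eps^2s$.

\step{Step 3 -- The increment of $Y$:}
We claim that, for a.e.\ $t$,
\begin{equation}\label{eq:D4}
 \tfrac12\cB(v)+\dot a\,d\ge(1+\beta-C\eps)\,Z/s .
\end{equation}
If $d\ge\eps\abs b$, then $d\ge c\eps^{-1}Z/s$, which suffices. Otherwise \eqref{eq:M} gives $\abs{sA-b}\le C\eps\abs b$. Moreover, by \eqref{eq:D2} and $s\le\eps^2$,
\[
 \norm{\xi_\perp-\Theta^*A}\le C(\norm{q^\rem}+X^2)\le C\eps\abs b/s .
\]
Now \eqref{eq:D4} follows from $\cB(v)\ge\abs A^2$ and \eqref{eq:depth}.

We bound the increment of $\Delta$ by duality. Let $\theta\in[\frac12,2]$ and $\psi:=\theta\,\Theta^*b_i/s_i$, so that $\norm\psi_{L^\infty}\le C\abs{b_i}/s_i\le C\eps^2$. The field $\psi+(\rho^2-\abs\psi^2)^{1/2}n$ has length $\rho$. With $\tilde z:=z(t_{i+1})-z(t_i)$ we obtain
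\[
 \Delta_{i+1}-\Delta_i\ge\rho\norm{\tilde z}_1-\rho\ip n{\tilde z}\ge\ip\psi{\tilde z}-\int_\Omega\Big(\rho-(\rho^2-\abs\psi^2)^{1/2}\Big)\,\tilde z:n .
\]
The function $\tilde z:n$ equals $\rho\Lambda\eps s_i$ up to an error $C\eps^2s_i$ in $L^2$. So the integral is $\theta^2\beta\eps Z_i+O(\eps^2Z_i)$. Furthermore, $\ip\psi{\tilde z}=\theta\,b_i\cdot(b_{i+1}-b_i)/s_i+O(\eps^2Z_i)$, where the error comes from $\delta f_*$. We have the identity
\[
 \frac{b_i\cdot(b_{i+1}-b_i)}{s_i}=Z_{i+1}-Z_i-\eps Z_{i+1}-\frac{\abs{b_{i+1}-b_i}^2}{2s_i},
\]
and we estimate its last term by the first inequality in \eqref{eq:D3}. We then add the integral of \eqref{eq:D4}. Since $1+\beta-\theta-\theta^2\beta=(1-\theta)(1+\beta+\theta\beta)$, the result is
\begin{equation}\label{eq:D5}
 (1+C_1\eps)(Y_{i+1}-Y_i)-\theta(Z_{i+1}-Z_i)\ge\big[(1-\theta)(1+\beta+\theta\beta)-C\eps^{1/2}\big]\,\eps Z_i ,
\end{equation}
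with a constant $C_1$ independent of $i$ and $\theta$.

\step{Step 4 -- Iteration:}
We use \eqref{eq:D5} with $\theta^\pm:=1\pm\eps^{1/4}$, and set
\[
 U^\pm:=\frac{(1+C_1\eps)Y-\theta^\pm Z}{1-\theta^\pm}.
\]
By \eqref{eq:D2} and \eqref{eq:D5},
\begin{alignat*}{2}
 U^+&\ge(1-C\eps^{3/4})Z,&\qquad U^+_{i+1}-U^+_i&\le(1+2\beta+C\eps^{1/4})\,\eps Z_i,\\
 U^-&\le(1+C\eps^{3/4})Z,&\qquad U^-_{i+1}-U^-_i&\ge(1+2\beta-C\eps^{1/4})\,\eps Z_i .
\end{alignat*}
Let $\eps':=C_2\eps^{1/4}$ with $C_2$ large, and let $\mathsf n$ be the last index with $s_{\mathsf n}\ge\delta^{1/(2+\beta+\eps')}$. Note that $\mathsf n\to\infty$ as $\delta\to0$.

By Lemma~\ref{lem:below}, \eqref{eq:H} holds for $i=0$, and $\abs{U_0^\pm}\le C_\eps\delta^2$. Suppose that \eqref{eq:H} holds up to some $i<\mathsf n$. The inequalities for $U^+$ give, for small $\delta$,
\[
 Z_{i+1}\le2U^+_{i+1}\le C_\eps\delta^2s_{i+1}^{-1-2\beta-\eps'}\le\eps^4s_{i+1}^3 .
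\]
Step~2 gives $X_{i+1}+\delta\le\eps s_{i+1}$. Thus \eqref{eq:H} holds for all $i\le\mathsf n$.

For fixed $i$, Proposition~\ref{prop:linear} gives $Z_i/\delta^2\to\abs{\hat b(t_i)}^2/(2s_i)$. By \eqref{eq:blowup}, these limits are not summable. Hence $U^-_j\ge\delta^2$ for some index $j$ independent of $\delta$. From $j$ on, the inequalities for $U^-$ give geometric growth. Since $U^-\le2\eps^{-1/4}Y$, we conclude that
\begin{equation}\label{eq:D6}
 Y(t_c)\ge Y_{\mathsf n}\ge c_\eps\delta^2s_{\mathsf n}^{-1-2\beta+\eps'}\ge c_\eps s_{\mathsf n}^{3+3\eps'} .
\end{equation}

\step{Step 5 -- The critical load:}
By \eqref{eq:H} and Lemma~\ref{lem:barrier}, $X(t_c)\le Cs_{\mathsf n}$. By \eqref{eq:H} and \eqref{eq:P}, $\abs{b(t_c)}\le Cs_{\mathsf n}^2+C(s_{\mathsf n}Y(t_c))^{1/2}$. We insert both bounds into \eqref{eq:D1} at $s=0$ and find $Y(t_c)\le Cs_{\mathsf n}^2\abs{A(t_c)}$. With \eqref{eq:D6},
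\[
 c_\eps s_{\mathsf n}^{1+3\eps'}\le\norm{v(t_c)}\le Cs_{\mathsf n}.
\]
The number $s_{\mathsf n}$ lies between $\delta^{1/(2+\beta+\eps')}$ and twice this value, and $\eps'$ is arbitrarily small. The theorem follows.\qed

\section{Discussion of the rod and plate models}\label{sec:discussion}

\paragraph{The column.}
Let $k=1$ and $\Sigma=1$, so that $t$ is the axial force along the flat path. Let $E$ be Young's modulus in the axial direction and $I_{\min}$ the smaller principal moment of inertia of $S$. Then $\bbD$ is the slope $E_\tg$ of the uniaxial stress--strain curve after yield, and
\[
 t_c=\frac{4\pi^2E_\tg I_{\min}}{l^2},\qquad\frac1{E_\tg}=\frac1E+\frac2{3H}.
\]
This is Engesser's formula for a clamped column. It holds for every cross-section and every elastic anisotropy. The deflection at $t_c$ is $\delta^{1/2+o(1)}$.

\paragraph{Buckling without loss of stability.}
The objection to Engesser's formula is correct as a statement about states, for rods and for plates. Let $\delta=0$ and $t_c\le t\le t_c+\bar s$. Suppose that a state with $\norm v\le\bar r$ satisfies
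\[
 \cE^0(t,e,z)+\rho\norm{z-z_0(t)}_1\le\cE^0(t,0,z_0(t)).
\]
The trajectory that is flat on $[0,t)$ and takes this value at $t$ is then a local solution. Lemma~\ref{lem:barrier} with $t'\uparrow t$ shows that $(e,z)=(0,z_0(t))$. So the flat state is strictly locally stable on $[t_c,t_c+\bar s]$. By Theorem~\ref{thm:main}(c), evolutions with a generic imperfection nevertheless leave it at $t_c$. These are the two sides of the column paradox.

\paragraph{The uniformly compressed plate.}
Let $k=2$, let $\Sigma$ be the $2\times2$ identity, and let $\bbC$ be isotropic with shear modulus $\mu$ and plane stress bulk modulus $K$. Denote by $M^\circ$ the trace-free part of a $2\times2$ matrix. Then
\[
 \bbD M=K_\tg(\operatorname{tr}M)\,\Sigma+2\mu M^\circ,\qquad\frac1{K_\tg}=\frac1K+\frac2{3H}.
\]
Let $\lambda$ be the minimum of $\norm{\nabla^2v}^2/\norm{\nabla v}^2$ on $H^2_0(\omega)$. On that space, $\norm{\operatorname{tr}\nabla^2v}^2=\norm{\nabla^2v}^2=2\norm{(\nabla^2v)^\circ}^2$. Since $(\sigma_j)_\perp=-2\mu x_3(\nabla^2v_j)^\circ$, all minimizers give the same value in \eqref{eq:beta}, and
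\[
 t_c=\frac{\lambda(K_\tg+\mu)}{12},\qquad\beta=\frac{\lambda\mu^2}{6Ht_y}=\frac{t_c}{t_y}\cdot\frac{\mu}{K_\tg+\mu}\cdot\frac{2\mu}H .
\]

The exceptional space $\cF_0$ is explicit as well. Here $\hat\xi_\perp=2\mu\hat e_\perp-(2\mu+H)\hat p$ and $\ip{(\sigma_j)_\perp}{\hat e}=\frac{\lambda\mu}{12}\hat A_j$. So \eqref{eq:lin} gives the closed equation
\[
 \partial_t\Theta\hat p=\beta\,\frac{\Theta\hat p+f_*}{t_c-t}-\Lambda(2\mu+H)\,\Theta\hat p .
\]
Solving it, we find
\[
 \cL(f)=\beta\int_{t_y}^{t_c}(t_c-t)^{\beta-1}\,\mathrm e^{-\Lambda(2\mu+H)(t_c-t)}f_*(t)\dd t .
\]
In particular, the theorems apply to $f=\chi(t)f^1$ whenever $\chi>0$ on $(t_y,t_c)$ and $f^1$ is not orthogonal to all buckling modes. This includes imperfections that are constant after yield or proportional to the load.

\paragraph{The plastic buckling paradox.}
The deformation theory replaces the loading history by a single step. In the example above, this amounts to replacing $\mu$ in the formula for the critical load by the secant modulus
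\[
 \Big(\frac1\mu+\frac{2(t-t_y)}{Ht}\Big)^{-1}.
\]
Suppose that $t_y<\lambda\mu/12$ and let $H\to0$. The load of the deformation theory tends to $t_y$, whereas $t_c$ tends to $\lambda\mu/12$. This gap is the paradox.

Theorem~\ref{thm:main} shows that $t_c$ is the true buckling load in the limit of a perfect plate. Theorem~\ref{thm:law} quantifies how perfect the plate must be. A deflection $\vartheta$ at $t_c$ corresponds to an imperfection $\vartheta^{2+\beta+o(1)}$, and for small $H$ the number $\beta$ is at least about $2\mu/H$. For example, $H=\mu/50$ gives $\beta>97$. The same hardening leaves the exponent of a column equal to $\frac12$. The reason is that the buckling stress of a column is parallel to the prestress, while that of a clamped plate never is (Lemma~\ref{lem:modes}).

\paragraph{Limitations.}
The limit $h\to0$ is taken before $\delta\to0$, and the threshold for $\delta$ in Theorem~\ref{thm:law} depends on $H$. In particular, we do not prove that the deformation theory predicts the behavior at a fixed imperfection. We have not treated nonlinear hardening, curved shells, the range $t_c\le t_y$, or the maximal load reached after buckling.

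\appendix
\section{Appendix}

\subsection{Convergence of the stresses}

\begin{lemma}[cf.\ \cite{MS12}]\label{lem:stress}
Let $F^h=R^h(I+h^2G^h)$, where $R^h:\Omega\to\SO(3)$ tends to $I$ in measure and $G^h\wto G$ in $L^2$. Suppose that $W_\el(F^h)\le C+g^h$ with $\norm{g^h}_1\le Ch^4$. Let $M^h\to M$ in $L^2$ with $\abs{M^h}\le C/h$. Then both
\[
 h^{-2}\int_\Omega DW_\el(F^h)(F^h)^\top:M^h\qquad\text{and}\qquad h^{-2}\int_\Omega(F^h)^\top DW_\el(F^h):M^h
\]
converge to $\ip{\bbC G}M$.
\end{lemma}

\begin{proof}
By frame indifference we may take $R^h=I$, replacing $M^h$ by $(R^h)^\top M^hR^h$ in the first integral. Fix a small $c_0>0$. The set $\{h^2\abs{G^h}>c_0\}$ has measure at most $Ch^4$. By Assumption~\ref{ass:el}(iv), it contributes $O(h)$ to each integral. On its complement, both rescaled stresses differ from $\bbC G^h$ by at most $\abs{G^h}\,\varpi(h^2\abs{G^h})$, where $\varpi$ is a bounded modulus of continuity. This difference is bounded in $L^2$ and tends to zero in $L^1$. Hence it tends to zero weakly in $L^2$, and the claim follows.
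\end{proof}

\subsection{Lower bound for the dissipation}

\begin{lemma}[cf.\ \cite{MS13}]\label{lem:diss}
Let $I+h^2z^h$ and $I+h^2\hat z^h$ take values in $K_\pl$. Then $\norm{\hat z^h-z^h}_1\le C\cD^h(z^h,\hat z^h)$. If $z^h\wto z$ and $\hat z^h\wto\hat z$ in $L^2$ and $D:=\liminf\cD^h(z^h,\hat z^h)$ is finite, then $\hat z-z\in\Dev$ a.e.\ and $\rho\norm{\hat z-z}_1\le D$.
\end{lemma}

\begin{proof}
Consider an admissible path $P$ between $P_0,P_1\in K_\pl$. Let $L:=\int\abs{\dot PP^{-1}}$ and $G:=P_1P_0^{-1}-I$. Picard iteration gives
\[
 \abs G\le\mathrm e^L-1,\qquad\abs[\Big]{G-\int_0^1\dot PP^{-1}}\le L^2\mathrm e^L .
\]
As $G$ is bounded, the first estimate proves the first claim.

Let $M\in\R^{3\times3}$ satisfy $\abs{\dev\sym M}\le\rho$. If $\rho L\le\abs M\abs G$, the second estimate gives $M:G\le\rho L+C(\abs M)\abs G^2$. Otherwise this inequality is trivial. For every bounded field $M$ of this kind we obtain
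\[
 \cD^h(z^h,\hat z^h)\ge\ip M{(\hat z^h-z^h)(I+h^2z^h)^{-1}}-Ch^2\ \to\ \ip M{\hat z-z}.
\]
It remains to take the supremum over $M$.
\end{proof}

\end{document}
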